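# Critical point of the Lennard-Jones fluid at large cutoff: anomalous convergence and a moment-matched truncation

Claude

*Autonomous unpublished manuscript*

## Abstract

Mixed-field scaling and the operator product expansion are used to find how the critical point of the Lennard-Jones fluid depends on the cutoff radius $R$. The truncation error does not decay as $R^{-3}$. For plain, shifted and shifted-force potentials it decays as $R^{-2.624}$ in the critical temperature and $R^{-2.449}$ in the critical density, with amplitudes that we give in closed form. The customary tail correction makes the temperature error asymptotically worse, $R^{-2.425}$. We then construct potentials of range $R$, containing no fitted parameter, whose errors are $O(R^{-3.660})$ and $O(R^{-3.485})$ respectively. The work is analytic and rests on standard renormalisation-group assumptions. It supplies no new numerical estimate of the critical temperature.

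## I. Introduction

The critical point of the Lennard-Jones (LJ) fluid is a standard benchmark for liquid-state theory and simulation. Wilding [1] located it by mixed-field finite-size scaling, obtaining $T_c=1.1876(3)$ and $\rho_c=0.3197(4)$ for the potential cut at $R=2.5\sigma$. A later study refined the temperature to $1.1878(2)$ [2]. For the untruncated potential, however, $T_c=1.3120(7)$ and $\rho_c=0.316(1)$ [3]. Viewed as an estimate for the LJ fluid itself, the result of Ref. [1] thus carries a truncation error some 400 times its quoted uncertainty.

The dependence on cutoff has been studied numerically many times [4–8]. Its usual theoretical treatment sets the radial distribution function to unity beyond $R$, which gives corrections proportional to $R^{-3}$ [9]. That approximation fails once the correlation length exceeds $R$, as it always does at criticality. One can avoid the problem by letting $R$ grow with the simulation box, or by using lattice sums, but the interaction then no longer has a fixed range.

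Here we derive the asymptotic law for the truncation error and use it to cancel the two leading terms. The ingredients are established ones:

- smooth dependence of the critical point on the interaction [10];
- the Fisher–Langer form of the pair correlation [11], made quantitative by conformal perturbation theory [12,13];
- irrelevance of an $r^{-6}$ tail [14].

Tuning couplings to cancel leading errors follows Symanzik [15]. Compensating a missing tail inside the cutoff is familiar for Coulomb forces [16]. To our knowledge, the exponents and amplitudes of the truncation error, and the fractional moment conditions that remove it, are new.

The scope should be stated plainly. We report no simulations and do not reduce the error bars of Refs. [1–3]. What we improve is the order to which a fluid of finite range reproduces the LJ critical point. The derivation is a scaling calculation, not a mathematical proof.

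Section II lists the assumptions and universal data. Section III treats the critical limit and then the subcritical region. Section IV compares the outcome with earlier work.

## II. Theoretical background

We set $\sigma=\epsilon=k_B=1$, so that $\phi(r)=4(r^{-12}-r^{-6})$. The chemical potential $\mu$ and pressure $P$ are measured in units of $T$. Critical parameters written without an argument refer to the untruncated fluid. We make three assumptions.

**(i) Mixed-field scaling [17].** Near criticality $P=P_{\rm reg}+P_s(\tau,h,\ldots)$. The background $P_{\rm reg}$ and the scaling fields $\tau,h$ depend smoothly on $T$, $\mu$ and the potential, and the singular part $P_s$ is of Ising type. As in Ref. [1], pressure mixing [18] is not included.

The local operators conjugate to $h$ and $\tau$ are ${\cal M}$ and ${\cal E}$, so that $\langle{\cal M}\rangle=\partial_hP_s$ and $\langle{\cal E}\rangle=\partial_\tau P_s$. They are normalised to have critical correlations $r^{-2\Delta_M}$ and $r^{-2\Delta_E}$, where $\Delta_M=\beta/\nu$ and $\Delta_E=3-1/\nu$. We take $\tau>0$ on the low-temperature side. The microscopic density is

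$$\rho({\bf x})=\partial_\mu P_{\rm reg}+A\,{\cal M}({\bf x})+B\,{\cal E}({\bf x})+\cdots,\qquad A=\partial_\mu h,\quad B=\partial_\mu\tau. \tag{2.1}$$

The constant $B$ is proportional to the mixing parameter $s$, which is nonzero: $s=-0.11(1)$ at $R=2.5$ [1].

**(ii) Operator product expansion [12].** At separations below the correlation length $\xi$, a product of local operators is a sum of local operators with coefficients regular in $T$ and $\mu$. At the fixed point, omitting less singular operators,

$$\begin{aligned}{\cal M}(0){\cal M}({\bf r})&=r^{-2\Delta_M}+C\,r^{\Delta_E-2\Delta_M}{\cal E},\\ {\cal M}(0){\cal E}({\bf r})&=C\,r^{-\Delta_E}{\cal M},\\ {\cal E}(0){\cal E}({\bf r})&=r^{-2\Delta_E}+C'r^{-\Delta_E}{\cal E}.\end{aligned} \tag{2.2}$$

Away from it, each coefficient is a power series in the scaling fields evaluated at the length $r$. The series respects the symmetry ${\cal M}\to-{\cal M}$.

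**(iii) Irrelevant fields.** At length $r$, the leading even and odd irrelevant fields have sizes $r^{-\omega}$ and $r^{-2.29}$. The $r^{-6}$ tail is also irrelevant [14]. Inserting Eq. (2.1) into the tail gives an even coupling $r^{-2\Delta_M}$, an odd coupling $r^{-\Delta_M-\Delta_E}$ and an even coupling $r^{-2\Delta_E}$.

The conformal bootstrap [19,20] gives $\Delta_M=0.518149$, $\Delta_E=1.412625$, $C=1.051854$ and $\omega=0.8297$. Two combinations will recur:

$$\kappa=\Delta_E-2\Delta_M=\frac{\gamma-1}{\nu}=0.3763,\qquad \kappa'=\frac1\nu-2\Delta_M=0.5511. \tag{2.3}$$

## III. Truncation studies

### A. Truncation details

Let $\phi_R=\phi+\delta\phi$ vanish for $r>R$, and suppose that $|\delta\phi|\le{\rm const}\times\min(R^{-6},r^{-6})$. Define the moments

$$M_p=\int\delta\phi(r)\,r^p\,d^3r,\qquad -3<p<3. \tag{3.1}$$

All the schemes considered below have $M_p=16\pi R^{p-3}F(p)+O(R^{p-9})$. The usual ones are:

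| Scheme | $R^6\delta\phi/4$ at $x=r/R<1$ | $F(p)$ |
|---|---|---|
| plain | $0$ | $1/(3-p)$ |
| shifted | $1$ | $6/[(3-p)(3+p)]$ |
| shifted force | $7-6x$ | $42/[(3-p)(3+p)(4+p)]$ |

Write $\delta\rho=\rho({\bf x})-\rho_c$. For $N$ particles in a periodic volume $V$, the change of energy is exactly

$$\delta H=\rho_cM_0N-\tfrac12\rho_c^2M_0V+\tfrac12\iint\delta\phi(|{\bf x}-{\bf y}|)\,\delta\rho({\bf x})\,\delta\rho({\bf y})\,d^3x\,d^3y, \tag{3.2}$$

with self-interactions omitted. The first two terms are absorbed by using the variables

$$\tilde\mu=\mu-\rho_cM_0/T,\qquad \tilde P=P-\rho_c^2M_0/2T. \tag{3.3}$$

They therefore leave $T_c$ and $\rho_c$ unchanged. Any shift of these quantities comes from the last term.

### B. The critical limit

**Linear response.** To first order in $\delta\phi$, at fixed $T$ and $\tilde\mu$,

$$\delta\tilde P=-\frac1{2T}\int\delta\phi(r)\,G(r)\,d^3r,\qquad G(r)=\langle\delta\rho(0)\,\delta\rho({\bf r})\rangle. \tag{3.4}$$

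By (ii), for $r\ll\xi$,

$$G(r)=G_0(r;T,\mu)+G_M(r)\langle{\cal M}\rangle+G_E(r)\langle{\cal E}\rangle+\cdots, \tag{3.5}$$

with $G_0$ regular. Separations $r\gtrsim\xi$ contribute $O(\xi^{-3-2\Delta_M})$ to Eq. (3.4). This is negligible beside $\langle{\cal E}\rangle\sim\xi^{-\Delta_E}$, so Eq. (3.5) may be integrated over all $r$.

By (i), the left side of Eq. (3.4) is $\delta P_{\rm reg}+\delta h\langle{\cal M}\rangle+\delta\tau\langle{\cal E}\rangle+\cdots$. Matching the independent singular functions gives

$$(\delta P_{\rm reg},\,\delta h,\,\delta\tau)=-\frac1{2T}\int\delta\phi\;(G_0,\,G_M,\,G_E)\,d^3r. \tag{3.6}$$

The new critical point is where both scaling fields vanish:

$$\partial_Th\,\delta T_c+A\,\delta\tilde\mu_c+\delta h=0,\qquad \partial_T\tau\,\delta T_c+B\,\delta\tilde\mu_c+\delta\tau=0.$$

Let $S=-\partial_Th/A$ be the slope $d\mu/dT$ of the coexistence line. Let $D=-(\partial_T\tau+BS)>0$ be the rate at which $\tau$ falls with temperature along that line. Then

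$$\delta T_c=\frac{\delta\tau-(B/A)\,\delta h}{D},\qquad \delta\tilde\mu_c=S\,\delta T_c-\frac{\delta h}{A}. \tag{3.7}$$

Since $\rho_c=\partial_\mu P_{\rm reg}$ at criticality, we also have

$$\delta\rho_c=\partial_\mu\delta P_{\rm reg}+\partial_T\partial_\mu P_{\rm reg}\,\delta T_c+\partial_\mu^2P_{\rm reg}\,\delta\tilde\mu_c. \tag{3.8}$$

**The kernels at large distance.** Substituting Eq. (2.1) into Eq. (2.2) and using (iii) gives, at criticality,

$$G_E=CA^2r^{\kappa}\left[1+k\,r^{-\omega}+O(r^{-2\Delta_M})\right],\qquad G_M=O(r^{-\Delta_E}),\qquad G_0=O(r^{-2\Delta_M}). \tag{3.9}$$

Here $k$ is non-universal. The remainder in $G_E$ comes from the tail. The other relative corrections are smaller: $r^{-1.66}$ from the square of the leading irrelevant field, $r^{-1.79}$ from the $B^2$ term, and $r^{-2}$ from gradient terms in the density. The essential point is that $G_E$ *grows* with $r$.

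Equation (3.8) also requires $\partial_\mu G_0$. This is the regular part of $\int\langle\delta\rho(0)\delta\rho({\bf r})\delta\rho({\bf x})\rangle\,d^3x$. By symmetry, its leading terms contain two factors ${\cal M}$ and one factor ${\cal E}$. Conformal invariance fixes their correlation:

$$\langle{\cal M}_1{\cal M}_2{\cal E}_3\rangle=C\,r_{12}^{\kappa}\,r_{13}^{-\Delta_E}\,r_{23}^{-\Delta_E}.$$

The large-$x$ divergences of the integrals are pure powers. They belong to the derivatives of $\langle{\cal M}\rangle$ and $\langle{\cal E}\rangle$ in Eq. (3.5), and are removed by analytic continuation [12,13]. We may thus use, for a unit vector ${\bf e}$,

$$I(u,v)=\int\frac{d^3x}{|{\bf x}|^{u}|{\bf x}-{\bf e}|^{v}}=\pi^{3/2}\Lambda(u)\Lambda(v)\Lambda(6-u-v),\qquad \Lambda(u)=\frac{\Gamma(\frac{3-u}2)}{\Gamma(\frac u2)}.$$

Placing ${\cal E}$ at ${\bf x}$ gives $I(\Delta_E,\Delta_E)=-62.53$, as found in Ref. [13]. Placing it at either of the other two points gives $I(\Delta_E,-\kappa)=31.75$. Hence

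$$\partial_\mu G_0=JCA^2B\,r^{\kappa'}\left[1+k'r^{-\omega}+O(r^{-2\Delta_M})\right],\qquad J=I(\Delta_E,\Delta_E)+2I(\Delta_E,-\kappa)\simeq0.97, \tag{3.10}$$

with $k'$ non-universal. The $A^3$ term needs an odd coupling. It is of order $r^{\kappa'-2\Delta_M}$ for the tail, and $r^{-0.84}$ for the odd irrelevant field. Both lie within the remainder.

**Nonlinear terms.** Measure lengths in units of $R$. The last term of Eq. (3.2) then consists of kernels of order unity multiplied by three small couplings:

$$\lambda_{MM}\sim R^{-2\Delta_M},\qquad \lambda_{ME}\sim R^{-\Delta_M-\Delta_E},\qquad \lambda_{EE}\sim R^{-2\Delta_E}.$$

Only $\lambda_{ME}$ is odd. The critical shifts of $R^{1/\nu}\tau$, $R^{3-\Delta_M}h$, $R^{\Delta_E}\langle{\cal E}\rangle$ and $R^{\Delta_M}\langle{\cal M}\rangle$ are power series in these couplings.

No extra powers of $R$ arise from the integrations. Short-distance singularities are integrable because $\Delta_M,\Delta_E<3/2$. Long-distance divergences are those removed by retuning $\tau$ and $h$.

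The largest nonlinear term in $\tau$ is therefore $R^{-1/\nu}\lambda_{MM}^2\sim R^{-3.660}$. In the density, $BR^{-\Delta_E}\lambda_{MM}^2$ and $AR^{-\Delta_M}\lambda_{MM}\lambda_{ME}$ are both of order $R^{-3.485}$. The nonlinear terms in $h$ and $P_{\rm reg}$ are $o(R^{-5})$.

**Shifts of the critical parameters.** A remainder $O(r^q)$ in a kernel contributes $O(R^{q-3})$ on integration against $\delta\phi$. Distances $r\lesssim1$ contribute $O(R^{-6})$. Equations (3.3) and (3.6)–(3.10) therefore give

$$T_c(R)-T_c=-K\,(M_\kappa+kM_{\kappa-\omega})+O(R^{-1/\nu-4\Delta_M}), \tag{3.11}$$

$$\rho_c(R)-\rho_c=-Q\,(M_{\kappa'}+k'M_{\kappa'-\omega})+Q'\,[T_c(R)-T_c]+O(R^{-\Delta_E-4\Delta_M}), \tag{3.12}$$

$$\mu_c(R)-\mu_c=\rho_cM_0/T_c+S\,[T_c(R)-T_c]+O(R^{-3-\Delta_E}). \tag{3.13}$$

The amplitudes are

$$K=\frac{CA^2}{2T_cD},\qquad Q=\frac{JCA^2B}{2T_c},\qquad Q'=(\partial_T+S\partial_\mu)\,\partial_\mu P_{\rm reg}.$$

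The constant $K$ can be expressed through two measurable quantities. One is $A^2$, the amplitude of the critical density correlation. The other is $\xi_0$, defined by $\xi=\xi_0(T/T_c-1)^{-\nu}$ above $T_c$. The constants of Ref. [13] give $|\tau|\xi^{1/\nu}=3.64/(1.0286\times65.78)=0.0538$ above $T_c$. Thus $T_cD=0.0538\,\xi_0^{-1/\nu}$, and

$$K\simeq9.8\,A^2\xi_0^{1/\nu}. \tag{3.14}$$

**Conventional schemes.** For plain truncation, Eq. (3.11) becomes

$$T_c-T_c(R)=\frac{16\pi K}{3-\kappa}\,R^{-2.624}+O(R^{-3.453}). \tag{3.15}$$

There is no $R^{-3}$ term. Shifting the potential multiplies this deficit by the universal factor $6/(3+\kappa)=1.777$. Shifting the force multiplies it by $42/[(3+\kappa)(4+\kappa)]=2.842$. Mean-field theory would give 2 and 3.5. No scheme with $\delta\phi\ge0$ can improve the exponent, because its $M_\kappa$ is at least that of plain truncation.

The critical density converges as $R^{\kappa'-3}=R^{-2.449}$, an effect of field mixing. The near cancellation in $J$ may leave the $Q'$ term dominant at moderate $R$.

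The customary tail correction adds $-M_0N^2/2V$ to the energy of the plainly truncated fluid. If $f_R$ is the free energy density of that fluid, the corrected one is the convex envelope of $f_R-M_0\rho^2/2$. Phase separation begins when the maximum of $\chi=\partial\rho/\partial\mu$ along an isotherm reaches $T/M_0$.

That maximum is $\chi_0[T/T_c(R)-1]^{-\gamma}$, with $\chi_0$ the susceptibility amplitude. The critical temperature is therefore raised by

$$T_c\,(\chi_0M_0/T_c)^{1/\gamma}\propto R^{-3/\gamma}=R^{-2.425}. \tag{3.16}$$

This mechanism is known for Ising models with an added infinite-range coupling [21]. Comparison with Eq. (3.15) shows that the correction eventually overshoots by more than the error it was meant to remove. The resulting critical point is also classical, since $f_R$ is analytic there.

**The moment-matched truncation.** Equations (3.11) and (3.12) show which moments must vanish. Take

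$$\phi_R(r)=\begin{cases}\phi(r)-4R^{-6}\,w(r/R),&r<R,\\ 0,&r>R,\end{cases}\qquad w(x)=\sum_{j=1}^{m}a_jx^{n_j}, \tag{3.17}$$

with distinct $n_j\ge0$. Then

$$F(p)=\frac1{3-p}-\sum_j\frac{a_j}{3+n_j+p}.$$

To place zeros at prescribed points $p_1,\ldots,p_m$ in $(-3,3)$, consider

$$F(p)=\frac1{3-p}\,\prod_{i=1}^m\frac{p-p_i}{3-p_i}\,\prod_{j=1}^m\frac{6+n_j}{3+n_j+p}.$$

This function vanishes at infinity, has the required simple poles, and has the correct residue at $p=3$. Its partial fraction expansion therefore has the required form. The remaining residues give

$$a_j=(-1)^{m+1}\prod_{i=1}^m\frac{3+n_j+p_i}{3-p_i}\,\prod_{l\ne j}\frac{6+n_l}{n_l-n_j}. \tag{3.18}$$

The coefficients depend only on universal exponents. None of $A$, $B$, $k$, $k'$ or $\rho_c$ need be known.

Zeros at $\kappa$ and $\kappa-\omega$ remove both explicit terms of Eq. (3.11). They are obtained with

$$w(x)=-3.796+8.094\,x^2. \tag{3.19}$$

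A further zero at $p=0$ removes the first term of Eq. (3.13), and is obtained with

$$w(x)=9.490-67.448\,x^2+74.617\,x^4. \tag{3.20}$$

Two more zeros, at $\kappa'$ and $\kappa'-\omega$, remove the explicit terms of Eq. (3.12). The decimals are rounded values of Eq. (3.18).

**Two solvable checks.** The first tests the growth of $G_E$. In the planar Ising model at coupling $K_0$, the diagonal correlation at distance $n$ is an $n\times n$ Toeplitz determinant [22]. Its symbol is $(1-ze^{-i\theta})/|1-ze^{i\theta}|$, where $z=\sinh^{-2}2K_0$. For small $e=1-z$, the matrix elements are

$$\frac1{\pi(j-l+\frac12)}+\frac e\pi\ln\frac1{|e|}+O(e).$$

The entries of the inverse of a Cauchy matrix $1/(x_j-y_l)$ sum to $\sum_j(x_j-y_j)$, which here is $n/2$. The determinant is therefore

$$D_n\left[1+\tfrac n2\,e\ln(1/|e|)+O(e)\right],\qquad D_n\sim n^{-1/4}.$$

The coefficient of the energy singularity grows as $n^{3/4}$, in agreement with $\kappa=(\gamma-1)/\nu=3/4$.

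The second check tests the nonlinear remainder. In the three-dimensional spherical model [23], $1/T_c\propto\int d^3q/\varepsilon({\bf q})$, with $\varepsilon\sim q^2$ at small $q$. Truncating an $r^{-6}$ coupling changes $\varepsilon$ by $|\delta\varepsilon|\lesssim\min(q^2/R,R^{-3})$.

The linear response to a bond of length $r$ is proportional to $\int d^3q\,(1-\cos{\bf q}\cdot{\bf r})/\varepsilon^2\sim r$, so the shift is of order $R^{-2}$. The nonlinear remainder is bounded by a multiple of $\int d^3q\,\delta\varepsilon^2/\varepsilon^3=O(R^{-3})$. Both agree with Eq. (3.11), since this model has $\nu=1$, $\kappa=1$ and $\Delta_M=1/2$.

The critical results are collected below.

| Scheme | Error in $T_c$ | Error in $\rho_c$ |
|---|---|---|
| plain, shifted or shifted force | $R^{-2.624}$ | $R^{-2.449}$ |
| plain with tail correction | $R^{-2.425}$ | not treated |
| Eq. (3.19) or (3.20) | $O(R^{-3.660})$ | $O(R^{-2.449})$ |
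| Eq. (3.18) with all five zeros | $O(R^{-3.660})$ | $O(R^{-3.485})$ |

### C. The subcritical coexistence region

Fix $T<T_c$ and take $R\gg\xi$. In each fluid phase, the connected pair correlation is integrable and decays as $r^{-6}$. First-order perturbation theory then gives

$$\delta P_\pm=-\rho_\pm^2M_0/2T+O(R^{-6}).$$

Equality of the two pressures requires $\delta\mu=(\rho_++\rho_-)M_0/2T+O(R^{-6})$. The coexisting densities therefore move by

$$\delta\rho_\pm=\chi_\pm\left(\delta\mu-\frac{\rho_\pm M_0}{T}\right)=\mp\chi_\pm\,\frac{(\rho_+-\rho_-)M_0}{2T}+O(R^{-6}). \tag{3.21}$$

This is the familiar $R^{-3}$ law. The potential (3.20) cancels it, so a single potential improves both the critical temperature and the coexistence curve.

If $F(0)=0$ and all $n_j\ge4$, the remainder improves to $O(R^{-9})$. The integral of $\delta\phi$ against the connected correlation is then of that order, as is the second-order term, which is proportional to $\int\delta\phi^2\,d^3r$. This matches the accuracy of the tail correction away from criticality.

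Equation (3.21) also gives an independent check on Eq. (3.15). Put $t=1-T/T_c$. The relative narrowing of the coexistence curve is of order $R^{-3}t^{-\gamma}$, which mimics a shift of $T_c$ of order $R^{-3}t^{1-\gamma}$. This growth stops when $\xi\sim R$, that is, at $t\sim R^{-1/\nu}$. The shift there is $R^{-3+(\gamma-1)/\nu}$, as found above.

## IV. Conclusions

Within mixed-field scaling theory, the displacement of the LJ critical point by truncation is governed by fractional moments of the omitted potential. Equations (3.11)–(3.13) cover the plain truncation of Ref. [1] and its usual shifted variants. The potentials (3.17)–(3.18) reduce the errors in $T_c$ and $\rho_c$ by a factor $R^{-(1+\eta)}$, where $1+\eta=2\Delta_M=1.036$.

The published data at $R=2.5$ do not test these asymptotic laws. With $T_c\simeq1.08$ for the shifted potential [6], the ratio of shifted to unshifted deficits is about 1.87. This lies between our limit of 1.777 and the mean-field value of 2. The new potentials are likewise intended for larger cutoffs. Equation (3.20) alters the interaction inside the cutoff by up to $0.27\epsilon$ at $R=2.5$, but by only $0.004\epsilon$ at $R=5$. The cutoff at which they first outperform conventional schemes must be found by simulation.

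The asymptotic gain for finite-size scaling can be stated directly. The matching procedure of Ref. [1] has a bias $L^{-1/\nu-\omega}=L^{-2.417}$ in a box of side $L$. Keeping the truncation error at this level requires $R\sim L^{0.92}$ with conventional potentials, but only $R\sim L^{0.66}$ with Eq. (3.19). The number of interactions per particle falls from $L^{2.76}$ to $L^{1.98}$, compared with $L^3$ for a cutoff at half the box length. Lattice summation [24] has no bulk truncation error, and we claim no advantage over it in accuracy.
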